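\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\la}{\lambda}
\newcommand{\so}{\underline}
\newcommand{\tm}{\mathrm{time}}
\newcommand{\nm}[1]{\mathsf{#1}}
\newcommand{\ty}[1]{\mathit{#1}}
\newenvironment{proof}{\noindent\textbf{Proof}\ }{\ $\Box$\medskip}
\newenvironment{remark}{\noindent\textbf{Remark.}\ }{\ $\Box$\medskip}

\begin{document}

\begin{center}
\LARGE\bf Classical Types and Running Time in System $F$
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In 1987 J.-L. Krivine proved that B. Maurey's algorithm, which compares two Church integers in time proportional to the smaller one, cannot be given its expected type in system $F$. In 1994 R. David found a typed term computing the minimum in time $O(\inf\cdot\log\inf)$. Whether a typed term can reach time $O(\inf)$ was left open.

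In this paper we construct such a term, as a case of a general result. If a function on integers or words is definable in system $F$, and a multitape Turing machine computes it in time $T$, then some term of system $F$ computes it on Church encodings in $O(T+1)$ steps of leftmost $\beta$-reduction. The bound holds input by input, even when $T$ is smaller than the size of the input. The proof uses types resembling the classical types of K. Nour's mixed logic, at which an iteration can be interrupted.
\end{abstract}

\section{Introduction}

In 1987, J.-L. Krivine studied a $\la$-term of B. Maurey which compares two Church integers by letting their iterations call each other (see [11]). This algorithm gives the minimum of $n$ and $m$ in $O(\inf(n,m))$ steps. It is typable with a recursive type (see [5]), but Krivine proved that it does not have the expected type in system $F$. Nor can one decrease the two integers alternately at constant cost: M. Parigot showed that Church integers have no constant time predecessor (see [18]). In 1994, R. David gave a term of type $N,N\to N$ which computes the minimum in time $O(\inf\cdot\log\inf)$ (see [4]). To our knowledge this is the best published bound.

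Two questions remain after these results:
\begin{itemize}
\item Is there a term of type $N,N\to N$ which computes the minimum in time $O(\inf)$?
\item Is there any function, definable in system $F$, for which the typed terms cannot match the running time of a machine?
\end{itemize}

There are reasons to expect a loss. L. Colson proved that no first order primitive recursive algorithm computes the minimum in time $O(\inf)$ (see [2]). The usual encodings with constant time destructors need recursive types (see [21]), and Z. Sp\l awski and P. Urzyczyn proved that these types cannot be defined in system $F$ by $\beta$-reduction (see [20]).

In this paper, we answer the first question positively, and the second one negatively for multitape Turing machines. For every function definable in system $F$ and every machine computing it, we build a typed term whose time is within a constant factor of the time of the machine (Theorem 6.1). We assume no provable bound on the time of the machine, and the machine need not read its whole input.

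Our construction has a parallel in the mixed logic of K. Nour (see [16]), which builds on Krivine's storage operators (see [12] and [14]). In that system, the quantifier of a classical integer may be instantiated only by \emph{classical types}, which end with $\perp$ or with a classical variable. Control operators are available at those types, and a storage operator can still recover the value of the integer. We apply similar types to running time, inside system $F$. An input iterated at a classical type can be abandoned after $L$ letters, and these letters can be stored in time $O(L)$. A program whose types are all made classical can be interrupted every few steps, and so it can serve as a clock for another computation.

The other ingredients also have precedents. Working by rounds of doubling size comes from David's algorithm. Driving a machine by a subrecursive clock goes back at least to R. Constable and A. Borodin, who compared the efficiency of Loop programs and general programs (see [3]). Our translation is the call-by-name translation of G. Plotkin, typed as by R. Harper and M. Lillibridge (see [19] and [7]). Our stacks use blocks of doubling size (see [9]), in the form known as recursive slowdown (see [10] and [17]), and their types are hidden by an existential quantifier (see [15]).

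Section 3 builds the clock, section 4 the stacks, and section 5 a simulation for a bounded number of steps. Section 6 puts them together, and section 7 returns to the minimum.

\section{Pure and typed $\la$-calculus}

\begin{itemize}
\item Application associates to the left, and $\vec u$ denotes a finite sequence of terms. Substitutions avoid the capture of variables.
\item We write $t\succ_n t'$ if $t'$ is obtained from $t$ by exactly $n$ steps of the form $(\la x.u)\,v\,\vec v\to u[v/x]\,\vec v$. The notations $\succ_{\le n}$, $\succ_{O(n)}$ and $\succ$ have the obvious meaning.
\item If $t$ is normalizable, $\tm(t)$ is the number of steps of the leftmost $\beta$-reduction from $t$ to its normal form.
\end{itemize}

\begin{lemma}
1) If $t\succ_n t'$, then $\sigma(t)\,\vec v\succ_n\sigma(t')\,\vec v$ for every substitution $\sigma$ and all terms $\vec v$.\\
2) If $t\succ_n t'$, then $\tm(t)=n+\tm(t')$. If $x$ and $f$ are variables, then $\tm(\la x.t)=\tm(f\,t)=\tm(t)$.
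\end{lemma}
\begin{proof}
The contracted redex stays in head position under substitution and application, and it is the leftmost redex.
\end{proof}

\begin{itemize}
\item Types are built from variables by $\to$ and $\forall$. We write $A_1,\dots,A_n\to B$ for $A_1\to(\dots(A_n\to B)\dots)$, and $A^n$ for a list of $n$ copies of $A$.
\item $\Gamma\vdash t:A$ means that the pure $\la$-term $t$ has type $A$ in system $F$, where the rules for $\forall$ do not change the term. A derivation can be written as an \emph{explicit} term, with type abstractions $\Lambda X.t$ and type applications $t\,A$.
\end{itemize}

\begin{theo} (see [6] and [13])
Typing is preserved by $\beta$-reduction and by substitution of types for type variables. Typable terms and explicit terms are strongly normalizable. Erasing the types from the normal form of an explicit term gives the normal form of its erasure.
\end{theo}

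\begin{itemize}
\item We fix an alphabet $\Sigma=\{1,\dots,q\}$. The type of words is $W=\forall X\{(X\to X)^q,X\to X\}$. The word $w=a_1\dots a_n$ is represented by
$$\so w=\la f_1\dots f_q\,x.\,f_{a_1}(\dots(f_{a_n}x)\dots).$$
For $q=1$ we obtain the Church integers, whose type is denoted by $N$.
\item Let $p\ge1$ and $\varphi:(\Sigma^*)^p\to\Sigma^*$. A closed term $t$ \emph{computes} $\varphi$ if $t\,\so w_1\dots\so w_p\simeq_\beta\so{\varphi(\vec w)}$ for all $\vec w$. The function $\varphi$ is \emph{definable} if it is computed by a term of type $W^p\to W$. All primitive recursive functions on words are definable (see [1]).
\end{itemize}

\section{Classical types and clocks}

We fix a type variable $\perp$ and write $\neg A$ for $A\to\perp$. It plays the role of absurdity, but it is an ordinary variable, for which we may substitute a type and over which we may quantify. Following [16], we call \emph{classical} a type of the form $A_1,\dots,A_n\to\perp$.

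We reserve variables $g_0,g_1,\dots,g_q,h$, which are never bound, and we put
$$\Gamma_0\;=\;g_0:\neg\perp,\ \dots,\ g_q:\neg\perp,\ h:\perp.$$
A call to $g_0$ is an interruption, a call to $g_a$ for $a\ge1$ outputs the letter $a$, and $h$ ends the output. The aim of this section is to show that every definable function has a program which makes one of these calls every $q+3$ steps.

\begin{theo}
Let $\varphi:(\Sigma^*)^p\to\Sigma^*$ be definable. There is a term $R$ with $\Gamma_0,\nu_1:W,\dots,\nu_p:W\vdash R:\perp$ and the following property. For all words $\vec w$, there are $c_1,\dots,c_\ell\in\{0,\dots,q\}$ and terms $u_0,\dots,u_\ell$ such that:\\
1) $u_0=R[\so w_1/\nu_1,\dots,\so w_p/\nu_p]$;\\
2) $u_j\succ_{\le q+3}g_{c_{j+1}}u_{j+1}$ for $j<\ell$, and $u_\ell\succ_{\le q+3}h$;\\
3) deleting the zeros from $c_1\dots c_\ell$ gives $\varphi(\vec w)$.
\end{theo}

The proof uses a syntactic invariant and a translation.

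\subsection{Guarded terms}

The \emph{guarded} terms are generated by the following rules:
\begin{itemize}
\item[-] every variable is guarded;
\item[-] if $t$ and $u$ are guarded, then so is $t\,u$;
\item[-] if $t$ is guarded, then so are $\la x.\,g_0\,t$ and $\la xy.\,g_0\,t$, which we call \emph{guarded abstractions};
\item[-] if $w$ is a word and $G_1,\dots,G_q,H$ are guarded abstractions, then $\so w\,G_1\dots G_q\,H$ is guarded.
\end{itemize}
By induction on these rules, guarded terms and guarded abstractions are both closed under substitution of guarded terms for variables other than $g_0$.

\begin{lemma}
Let $t$ be guarded, with $\Gamma_0\vdash t:\perp$. Then either $t\succ_{\le q+3}h$, or $t\succ_{\le q+3}g_c\,u$, where $0\le c\le q$, $u$ is guarded, and $\Gamma_0\vdash u:\perp$.
\end{lemma}
\begin{proof}
We can write $t=t_0\,\vec v$, where the terms $\vec v$ are guarded and $t_0$ has one of three forms.
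\begin{itemize}
\item[-] If $t_0$ is a variable, the typing forces $t=h$, or $t=g_c\,u$ with $u$ of type $\perp$.
\item[-] If $t_0$ is a guarded abstraction, it has enough arguments, since no abstraction has type $\perp$ and types are preserved by reduction. In at most two steps we reach $g_0$ applied to guarded terms, which is the first case.
\item[-] If $t_0=\so w\,\vec G\,H$, then in $q+1$ steps we reach $H\,\vec v$, or a term $G_a\,u'\,\vec v$ with $u'$ guarded. This is the second case.
\end{itemize}
The total is at most $q+3$ steps.
\end{proof}

\subsection{The classical translation}

With each type $A$ in which $\perp$ does not occur, we associate a type $A^\circ$ and a classical type $A^*=\neg\neg A^\circ$:
$$X^\circ=X,\qquad (A\to B)^\circ=A^*\to B^*,\qquad(\forall X A)^\circ=\forall X A^*.$$
With each explicit term $t$ in which $\perp$ and the reserved variables do not occur, we associate a pure term $t^*$:
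\begin{align*}
x^*&=x,\\
(\la x^A.t)^*&=\la k.\,g_0\,(k\,(\la xk'.\,g_0\,(t^*k'))),\\
(t\,u)^*&=\la k.\,g_0\,(t^*(\la m.\,g_0\,(m\,u^*k))),\\
(\Lambda X.t)^*&=\la k.\,g_0\,(k\,t^*),\\
(t\,A)^*&=\la k.\,g_0\,(t^*(\la m.\,g_0\,(m\,k))).
\end{align*}
For a pure term $u$, we put $u^-=u[\la z.z/g_0]$.

\begin{lemma}
1) $t^*$ is guarded, and it is a guarded abstraction unless $t$ is a variable.\\
2) If $t$ has type $A$ in the context $x_1:A_1,\dots,x_n:A_n$, then $\Gamma_0,x_1:A_1^*,\dots,x_n:A_n^*\vdash t^*:A^*$.\\
3) If $t$ $\beta$-reduces to $t'$, then $(t^*)^-\simeq_{\beta\eta}(t'^*)^-$.
\end{lemma}
\begin{proof}
1) By induction on $t$.

2) By induction on $t$, giving $k$ the type $\neg A^\circ$. For type applications we use $(B[C/X])^*=B^*[C^\circ/X]$.

3) We have $(t[u/x])^*=t^*[u^*/x]$ and $(t[A/X])^*=t^*$. The translation is compositional, so it is enough to consider the two kinds of redex. With $g_0$ replaced by the identity,
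$$((\la x^A.t)\,u)^*\simeq_\beta\la k.\,t^*[u^*/x]\,k\qquad\hbox{and}\qquad((\Lambda X.t)\,A)^*\simeq_\beta\la k.\,t^*k.$$
One $\eta$-step gives the result in each case.
\end{proof}

\subsection{The clock of a definable function}

\noindent\textbf{Proof of Theorem 3.1}\
Let $P$ be a closed explicit term of type $W^p\to W$ whose erasure computes $\varphi$. After renaming, $\perp$ does not occur in $P$. Let $Z$ be a new type variable and put
$$Q=P\,\nu_1\dots\nu_p\,Z\,y_1\dots y_q\,z.$$
This term has type $Z$ when $\nu_l:W$, $y_a:Z\to Z$ and $z:Z$.

Let $e:W$ be the explicit empty word, and let $s_a:W\to W$ be the explicit term which puts the letter $a$ in front of a word. We define the following guarded abstractions, whose types in $\Gamma_0$ are indicated:
\begin{align*}
S_a&=\la y.\,(s_a\,y)^* &&:\ W^*\to W^*,\\
E&=e^* &&:\ W^*,\\
Y_a&=\la k.\,g_0\,(k\,(\la uk'.\,g_0\,(g_a\,(u\,k')))) &&:\ (Z\to Z)^*,\\
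H&=\la k.\,g_0\,h &&:\ \neg A\quad\hbox{for every }A.
\end{align*}
Substituting simultaneously for all $l$ and $a$, we put
$$R=Q^*\,[\,\nu_l\,S_1\dots S_q\,E/\nu_l,\ Y_a/y_a,\ H/z\,]\ H.$$
By Lemma 3.2, $R$ has the required type. Each input $\nu_l$ is used at the classical type $W^*$.

Fix $\vec w$ and define $u_0$ by 1). This term is guarded and has type $\perp$ in $\Gamma_0$. We apply Lemma 3.1 repeatedly. The process stops, since the normal form of $u_{j+1}$ is a proper subterm of the normal form of $u_j$. This proves 2).

For a word $w=a_1\dots a_n$, put $w'=s_{a_1}(\dots(s_{a_n}e)\dots)$. We have $\so w\,\vec S\,E\simeq_\beta w'^*$, and therefore
$$u_0\simeq_\beta(Q[w_1'/\nu_1,\dots,w_p'/\nu_p])^*\,[Y_a/y_a,H/z]\ H.$$
Write $\varphi(\vec w)=b_1\dots b_m$. By Theorem 2.1, the normal form of $Q[w'_1/\nu_1,\dots,w'_p/\nu_p]$ is $y_{b_1}(\dots(y_{b_m}z)\dots)$. With $g_0$ replaced by the identity, and $y_a,z$ replaced by $Y_a,H$, we have for all $u$ and $K$
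$$(y_a\,u)^*K\simeq_\beta g_a\,(u^*K)\qquad\hbox{and}\qquad z^*K\simeq_\beta h.$$
So Lemma 3.2 gives $u_0^-\simeq_{\beta\eta}g_{b_1}(\dots(g_{b_m}h)\dots)$. By 2), $u_0^-$ is also $\beta$-equivalent to the term obtained from $g_{c_1}(\dots(g_{c_\ell}h)\dots)$ by deleting the occurrences of $g_0$. Both terms are $\beta\eta$-normal, so they are equal by confluence. This proves 3). $\Box$

\section{Stacks and iterators}

\subsection{Stacks of bounded lifetime}

A \emph{history} is a finite sequence of instructions, each of which is either ``pop'' or ``push $e$'' for some term $e$. Given a term $d$, we execute a history on an ideal infinite stack which initially contains $d,d,d,\dots$

A triple of terms $(U,V,s_0)$ is an \emph{$L$-stack with blank $d$} if, for every history of length $n\le L$, there are terms $s_1,\dots,s_n$ and integers $\gamma_1,\dots,\gamma_n$ such that $\gamma_1+\dots+\gamma_n\le22n$ and, for every term $K$:
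\begin{itemize}
\item[-] if instruction $i$ is ``push $e$'', then $U\,s_{i-1}\,e\,K\succ_{\gamma_i}K\,s_i$;
\item[-] if instruction $i$ pops $e$ from the ideal stack, then $V\,s_{i-1}\,K\succ_{\gamma_i}K\,e\,s_i$.
\end{itemize}
The terms $s_i$ are called \emph{states}.

\medskip
\begin{remark}
Taking for $K$ a new variable shows that $s_i$ and $\gamma_i$ depend only on the first $i$ instructions. So an instruction may be chosen according to the earlier results. A state may also be copied and continued in several ways, and the bound then applies to each history separately.
\end{remark}

We build a stack of terms from a stack of pairs and a buffer of at most two terms. We put
\begin{align*}
\langle a,b\rangle&=\la k.\,k\,a\,b, & [s]&=\la k_0k_1k_2.\,k_0\,s,\\
[a;s]&=\la k_0k_1k_2.\,k_1\,a\,s, & [a,b;s]&=\la k_0k_1k_2.\,k_2\,a\,b\,s,
\end{align*}
and, for terms $U$ and $V$,
\begin{align*}
U^+=\la v\,e\,k.\ v\ &(\la s.\,k\,[e;s])\ \ (\la as.\,k\,[e,a;s])\\
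&(\la abs.\,U\,s\,\langle a,b\rangle\,(\la s'.\,k\,[e;s'])),\\[1mm]
V^+=\la v\,k.\ v\ &(\la s.\,V\,s\,(\la\pi s'.\,\pi\,(\la ab.\,k\,a\,[b;s'])))\\
&(\la as.\,k\,a\,[s])\ \ (\la abs.\,k\,a\,[b;s]).
\end{align*}

\begin{lemma}
If $(U,V,s_0)$ is an $L$-stack with blank $\langle d,d\rangle$, then $(U^+,V^+,[d;s_0])$ is a $(2L+1)$-stack with blank $d$.
\end{lemma}
\begin{proof}
Consider a history of length $n\le2L+1$. We describe the ideal stack by a buffer and an inner ideal stack of pairs $\langle a_1,b_1\rangle,\langle a_2,b_2\rangle,\dots$ Its content is the buffer followed by $a_1,b_1,a_2,b_2,\dots$ At the start the buffer is $d$, and all the pairs are $\langle d,d\rangle$. The following rules preserve this description. Here $s$ and $s'$ are the inner states before and after an inner instruction.
\begin{center}
\begin{tabular}{l|l|l|l|l|r}
instruction&state&new state&result&inner instruction&steps\\\hline
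push $e$&$[s]$&$[e;s]$&&none&7\\
push $e$&$[a;s]$&$[e,a;s]$&&none&8\\
push $e$&$[a,b;s]$&$[e;s']$&&push $\langle a,b\rangle$&10\\
pop&$[a,b;s]$&$[b;s]$&$a$&none&8\\
pop&$[a;s]$&$[s]$&$a$&none&7\\
pop&$[s]$&$[b;s']$&$a$&pop, giving $\langle a,b\rangle$&11
\end{tabular}
\end{center}
No inner instruction is issued when the buffer has length 1. The buffer has length 1 at the start and after each inner instruction. So the inner history has length at most $\lfloor n/2\rfloor\le L$, and the hypothesis applies to it.

By direct reduction, $U^+$ and $V^+$ follow the table. The last column counts their steps, apart from those of the inner instruction. The total is at most $11n+22\lfloor n/2\rfloor\le22n$.
\end{proof}

The types of the states grow under this construction, so we hide them. We put
\begin{align*}
\ty{Push}(S,X)&=S,X,\neg S\to\perp,\\
\ty{Pop}(S,X)&=S,(X,S\to\perp)\to\perp,\\
\ty{Stack}&=\forall X\,\{X,\ \forall S\,(\ty{Push}(S,X),\ty{Pop}(S,X),S\to\perp)\ \to\perp\},
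\end{align*}
and we define
\begin{align*}
B_0&=\la d\kappa.\ \kappa\,(\la sek.\,k\,s)\,(\la sk.\,k\,s\,s)\,d,\\
\nm{next}(b)&=\la d\kappa.\ b\,\langle d,d\rangle\,(\la UVs.\ \kappa\,U^+\,V^+\,[d;s]),\\
B_{j+1}&=\nm{next}(B_j).
\end{align*}
Here $\nm{next}(b)$ abbreviates the displayed term; it is not an application.

\begin{theo}
1) $\vdash B_0:\ty{Stack}$ and $b:\ty{Stack}\vdash\nm{next}(b):\ty{Stack}$.\\
2) For every $j$ and every term $d$, there is a $(2^j-1)$-stack $(U,V,s_0)$ with blank $d$ such that $B_j\,d\,K\succ_{5j+2}K\,U\,V\,s_0$ for every term $K$.
\end{theo}
\begin{proof}
1) For $B_0$ we instantiate $S$ by $X$. For $\nm{next}(b)$ we put
$$X'=\neg(X,X\to\perp),\qquad S'=\neg S,\,(X,S\to\perp),\,(X,X,S\to\perp)\to\perp.$$
If $d:X$, $U:\ty{Push}(S,X')$, $V:\ty{Pop}(S,X')$ and $s:S$, then $\langle d,d\rangle:X'$, $U^+:\ty{Push}(S',X)$, $V^+:\ty{Pop}(S',X)$ and $[d;s]:S'$. We instantiate the quantifier of $\kappa$ by $S'$, generalize over $S$, and instantiate the quantifier of $b$ by $X'$.

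2) By induction on $j$. Every triple is a $0$-stack. For $j+1$, two steps lead to $B_j\,\langle d,d\rangle\,K'$, where $K'=\la UVs.\,K\,U^+V^+[d;s]$. The induction hypothesis and three more steps lead to $K\,U^+V^+[d;s_0]$. We conclude by Lemma 4.1.
\end{proof}

\subsection{Iterators}

We put $I_0=\la fx.\,f\,x$, $\nm{dbl}(i)=\la fx.\,i\,f\,(i\,f\,x)$ and $I_{j+1}=\nm{dbl}(I_j)$. Clearly $\vdash I_0:N$ and $i:N\vdash\nm{dbl}(i):N$.

\begin{lemma}
Let $L=2^j$, and let $G,K$ be terms. There are terms $v_0=I_j\,G\,K$, $v_1,\dots,v_L=K$ such that $v_n\succ G\,v_{n+1}$ for $n<L$. These $L$ reductions have $4L-2$ steps in total.
\end{lemma}
\begin{proof}
The case $j=0$ is clear. We have $I_{j+1}\,G\,K\succ_2I_j\,G\,(I_j\,G\,K)$. We concatenate the sequences given by the induction hypothesis for the final terms $I_j\,G\,K$ and $K$. The number of steps is $2+2(4L-2)=8L-2$.
\end{proof}

\section{Stack machines}

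\subsection{The machines and their coding}

A \emph{stack machine} with $p$ inputs has $r>p$ stacks, symbols $0,1,\dots,m$ with $m\ge q$, and control states $0,\dots,\mu$. The symbol $0$ is the blank. Each control state carries one of the following instructions:
\begin{itemize}
\item[-] push the symbol $a$ on stack $l$, and go to $z'$;
\item[-] pop stack $l$, and go to $z_a$ if the popped symbol is $a$;
\item[-] halt.
\end{itemize}
The machine starts in control state $0$. For $l\le p$, stack $l$ contains $w_l$, first letter on top, followed by infinitely many blanks. The other stacks contain only blanks. The result is the longest prefix of the final content of stack $r$ which belongs to $\Sigma^*$. The time $T(\vec w)$ is the number of pushes and pops executed. Since stack $r$ is initially blank, the result has length at most $T(\vec w)$.

\medskip
\begin{remark}
Consider a multitape Turing machine which receives each argument on its own tape, with the head on the first letter, and writes its result on an output tape. If it runs in time $T$, a stack machine simulates it in time $O(T+1)$: we use two stacks for each tape, and copy the output at the end. So it is enough to treat stack machines.
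\end{remark}

We fix a stack machine which halts on every input. In this section, the constants in $O(\cdot)$ depend only on this machine. Symbols and control states are coded by
\begin{align*}
\hat a&=\la x_0\dots x_m.\,x_a&&\hbox{of type }\ty{Sym}=\perp^{m+1}\to\perp,\\
\tilde z&=\la x_0\dots x_\mu.\,x_z&&\hbox{of type }\ty{Ctl}=\perp^{\mu+1}\to\perp.
\end{align*}
The terms below are typed in the context
$$\Delta\;=\;\nu_1,\dots,\nu_p:W,\quad f_1,\dots,f_q:\neg\perp,\quad x,y:\perp,\quad b:\ty{Stack},\quad i:N,$$
extended by $U:\ty{Push}(S,\ty{Sym})$, $V:\ty{Pop}(S,\ty{Sym})$ and $s_0:S$.

For the reductions, we fix $j$ and put $L=2^j$. We replace $b$ by $B_{j+2}$, $i$ by $I_j$, and $(U,V,s_0)$ by the $(4L-1)$-stack with blank $\hat0$ given by Theorem 4.1. Every history we use will have length at most $3L\le4L-1$, so it will cost at most $66L$ steps.

\subsection{Storing the beginning of a word}

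We define
\begin{align*}
\nm{Fill}&=\la us.\,U\,s\,\hat1\,u,\\
\nm{Read}_a&=\la uck.\,V\,c\,(\la ec'.\,e\,(k\,s_0)\,\underbrace{t_a\dots t_a}_{m}),\quad\hbox{where }t_a=u\,c'\,(\la s.\,U\,s\,\hat a\,k),\\
\nm{End}&=\la ck.\,k\,s_0.
\end{align*}
Let $D$ be the classical type $S,\neg S\to\perp$. Then $\nm{Fill}:\neg S\to\neg S$, $\nm{Read}_a:D\to D$ and $\nm{End}:D$. The branch $k\,s_0$ of $\nm{Read}_a$ discards $u$, and with it the unread part of the word.

\begin{lemma}
Let $c_0$ be the state reached from $s_0$ by $L$ pushes of $\hat1$, and let $K$ be a term.\\
1) $I_j\,\nm{Fill}\,K\,s_0\succ_{O(L)}K\,c_0$.\\
2) Let $w=a_1\dots a_{|w|}$ and $n_0=\min(|w|,L)$. Then
$$\so w\ \nm{Read}_1\dots\nm{Read}_q\ \nm{End}\ c_0\,K\succ_{O(L)}K\,s,$$
where $s$ is reached from $s_0$ by pushing $\hat a_{n_0},\dots,\hat a_1$ in this order.
\end{lemma}
\begin{proof}
1) With the terms of Lemma 4.2, we have $v_n\,s\succ\nm{Fill}\,v_{n+1}\,s\succ_2U\,s\,\hat1\,v_{n+1}\succ v_{n+1}\,s'$, where $s'$ is the next state. The total is at most $(4L-2)+2L+22L$ steps.

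2) Put $u_{|w|}=\nm{End}$ and $u_n=\nm{Read}_{a_{n+1}}u_{n+1}$ for $n<|w|$. Put $K_0=K$ and $K_{n+1}=\la s.\,U\,s\,\hat a_{n+1}\,K_n$. Let $c_n$ be the state reached from $c_0$ by $n$ pops. In $q+1$ steps we reach $u_0\,c_0\,K_0$.
\begin{itemize}
\item[-] If $n<n_0$, popping $c_n$ gives $\hat1$, so $u_n\,c_n\,K_n\succ u_{n+1}\,c_{n+1}\,K_{n+1}$.
\item[-] If $n=n_0=|w|$, then $u_n\,c_n\,K_n\succ_2K_n\,s_0$.
\item[-] If $n=n_0=L<|w|$, popping $c_n$ gives $\hat0$, so $u_n\,c_n\,K_n\succ K_n\,s_0$.
\end{itemize}
Then $K_{n_0}\,s_0$ performs the announced pushes and reaches $K\,s$. We have used two histories, of lengths at most $2L+1$ and $L$, and $O(1)$ other steps for each of the $n_0+1$ values of $n$.
\end{proof}

\subsection{Running the machine for $L$ steps}

We write $\vec s$ for $s_1\dots s_r$, and define
$$\nm{Step}=\la u\,\zeta\,\vec s.\ \zeta\,M_0\dots M_\mu,$$
where $M_z$ depends on the instruction of the control state $z$:
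$$M_z=\begin{cases}
U\,s_l\,\hat a\,(\la s_l.\,u\,\tilde z'\,\vec s)&\hbox{for a push,}\\
V\,s_l\,(\la e\,s_l.\,e\,(u\,\tilde z_0\,\vec s)\dots(u\,\tilde z_m\,\vec s))&\hbox{for a pop,}\\
u\,\tilde z\,\vec s&\hbox{for halt.}
\end{cases}$$
The inner abstraction rebinds $s_l$ on purpose. We also define
\begin{align*}
\nm{Write}&=\la us.\,V\,s\,(\la es'.\,e\ x\ (f_1(u\,s'))\dots(f_q(u\,s'))\ \underbrace{x\dots x}_{m-q}),\\
\nm{Test}&=\la\zeta\,\vec s.\ \zeta\,M'_0\dots M'_\mu,
\end{align*}
where $M'_z=i\ \nm{Write}\ (\la s.x)\ s_r$ if $z$ is a halting state, and $M'_z=y$ otherwise. Finally, with the variables $c,s_1,\dots,s_p,U,V,s_0$ bound by the displayed abstractions, we put
\begin{align*}
\nm{Load}_{p+1}&=i\ \nm{Step}\ \nm{Test}\ \tilde0\ s_1\dots s_p\ \underbrace{s_0\dots s_0}_{r-p},\\
\nm{Load}_l&=\nu_l\ \nm{Read}_1\dots\nm{Read}_q\ \nm{End}\ c\ (\la s_l.\,\nm{Load}_{l+1})\qquad(1\le l\le p),\\
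\nm{Round}&=b\ \hat0\ (\la UVs_0.\ i\ \nm{Fill}\ (\la c.\,\nm{Load}_1)\ s_0).
\end{align*}

\begin{lemma}
$\Delta\vdash\nm{Round}:\perp$.
\end{lemma}
\begin{proof}
Let $D'$ be the classical type $\ty{Ctl},S^r\to\perp$. We have $\nm{Write}:\neg S\to\neg S$, $\nm{Step}:D'\to D'$ and $\nm{Test}:D'$. We instantiate $i$ by $\neg S$ when it iterates $\nm{Fill}$ or $\nm{Write}$, and by $D'$ when it iterates $\nm{Step}$. We instantiate each $\nu_l$ by $D$. Then each $\nm{Load}_l$ has type $\perp$, with $c$ and the $s_l$ of type $S$. The variable $S$ is not free in $\Delta$, so we may generalize over it in the last argument of $b$. We instantiate $b$ by $\ty{Sym}$.
\end{proof}

For words $\vec w$ and a term $Y$, we denote by $\nm{Round}_j(\vec w,Y)$ the term $\nm{Round}$ in which $\nu_l,b,i,y$ are replaced by $\so w_l,B_{j+2},I_j,Y$.

\begin{theo}
There is a constant $C$ such that, for all $j$, $\vec w$ and $Y$:\\
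1) if $T(\vec w)>2^j$, then $\nm{Round}_j(\vec w,Y)\succ_{\le C2^j}Y$;\\
2) if $T(\vec w)\le2^j$ and the result of the machine is $a_1\dots a_n$, then the leftmost reduction of $\nm{Round}_j(\vec w,Y)$ reaches $f_{a_1}(\dots(f_{a_n}x)\dots)$ in at most $C2^j$ steps.
\end{theo}
\begin{proof}
By Theorem 4.1 and Lemma 5.1, used once for $\nm{Fill}$ and once for each input, $O(L)$ steps lead to
$$I_j\ \nm{Step}\ \nm{Test}\ \tilde0\ s_1\dots s_r.$$
Here the ideal contents of $s_1,\dots,s_r$ code the initial stacks of the machine, with each input cut after $L$ letters. Each of these states has a history of length at most $L$.

If $\tilde z\,\vec s$ codes a configuration and $\tilde z'\,\vec s\,'$ the next one, then $\nm{Step}\,v\,\tilde z\,\vec s\succ v\,\tilde z'\,\vec s\,'$ for every term $v$. This uses at most one stack instruction and $O(1)$ other steps. A halted configuration is left unchanged. By Lemma 4.2 we therefore reach $\nm{Test}\,\tilde z\,\vec s$, where $\tilde z\,\vec s$ codes the configuration after $L$ such moves. Each of the $r$ histories now has length at most $2L$, so this part takes $O(L)$ steps.

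In $L$ moves the machine pops at most $L$ symbols from each stack. Cutting the inputs has thus changed neither the sequence of control states nor the content of stack $r$. In particular $z$ is a halting state if and only if $T(\vec w)\le L$.

If $T(\vec w)>L$, then $\nm{Test}\,\tilde z\,\vec s\succ_{O(1)}Y$. This proves 1).

Otherwise we reach $I_j\ \nm{Write}\ (\la s.x)\ s_r$, and $n\le T(\vec w)\le L$. Let $v_0,\dots,v_L$ be given by Lemma 4.2, and let $s^{(k)}$ be the state reached from $s_r$ by $k$ pops.
\begin{itemize}
\item[-] If $k<n$, then $v_k\,s^{(k)}\succ f_{a_{k+1}}(v_{k+1}\,s^{(k+1)})$.
\item[-] If $k=n<L$, the popped symbol is not in $\Sigma$, so $v_k\,s^{(k)}\succ x$.
\item[-] If $k=n=L$, then $v_k=\la s.x$, so again $v_k\,s^{(k)}\succ x$.
\end{itemize}
The history of stack $r$ has length at most $3L$, so these reductions have $O(L)$ steps in total. Lemma 2.1 gives 2).
\end{proof}

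\section{General Theorem}

\begin{theo}
Let $\varphi:(\Sigma^*)^p\to\Sigma^*$ be definable in system $F$. Let a stack machine, or a multitape Turing machine, compute $\varphi$ in time $T(\vec w)$. Then there are a closed term $t$ computing $\varphi$ and a constant $C'$ such that $\vdash t:W^p\to W$ and, for all words $\vec w$,
$$\tm(t\,\so w_1\dots\so w_p)\le C'\,(T(\vec w)+1).$$
\end{theo}
\begin{proof}
We may assume that the machine is a stack machine. Let $R$ be the clock given by Theorem 3.1. At each call to one of the $g_c$, we run one round of the machine, twice as long as the previous round. We also store the letters output by the clock, in case the clock finishes first.

\medskip\noindent\emph{The term.} We define, for $1\le a\le q$,
\begin{align*}
G_0&=\la u\,b\,i\,\alpha.\ \nm{Round}\,[\,u\ \nm{next}(b)\ \nm{dbl}(i)\ \alpha\,/\,y\,],\\
G_a&=\la u\,b\,i\,\alpha.\ \nm{Round}\,[\,u\ \nm{next}(b)\ \nm{dbl}(i)\ (\la v.\,\alpha\,(f_a\,v))\,/\,y\,],\\
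\nm{Stop}&=\la b\,i\,\alpha.\ \alpha\,x,\\
t&=\la\nu_1\dots\nu_p\,f_1\dots f_q\,x.\ R\,[G_0/g_0,\dots,G_q/g_q,\nm{Stop}/h]\ B_2\ I_0\ (\la v.v).
\end{align*}
The displayed abstractions bind the free variables of $\nm{Round}$ which have the same names.

\medskip\noindent\emph{Its type.} Let $A$ be the classical type $\ty{Stack},N,\neg\perp\to\perp$. Assume $\nu_l:W$, $f_a:\neg\perp$ and $x:\perp$. By Theorem 4.1 and Lemma 5.2, every $G_c$ has type $A\to A$, and $\nm{Stop}$ has type $A$. We substitute $A$ for $\perp$ in the typing of $R$. It follows that the body of $t$ has type $\perp$. After abstracting $f_1,\dots,f_q,x$, we may generalize over $\perp$, since $W$ is closed. Hence $\vdash t:W^p\to W$.

\medskip\noindent\emph{Its reduction.} Fix $\vec w$, and let $c_1,\dots,c_\ell$ and $u_0,\dots,u_\ell$ be given by Theorem 3.1. Let $\sigma$ replace $h$ by $\nm{Stop}$, and each $g_c$ by $G_c[\so w_1/\nu_1,\dots,\so w_p/\nu_p]$. We put
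$$\alpha_0=\la v.v,\qquad\alpha_{j+1}=\begin{cases}\alpha_j&\hbox{if }c_{j+1}=0,\\ \la v.\,\alpha_j\,(f_{c_{j+1}}v)&\hbox{otherwise,}\end{cases}$$
and $Y_j=\sigma(u_j)\ B_{j+2}\ I_j\ \alpha_j$ for $0\le j\le\ell$. Then
$$t\,\so w_1\dots\so w_p\succ_p\la f_1\dots f_q\,x.\,Y_0.$$
By Theorem 3.1 and Lemma 2.1,
$$Y_j\succ_{\le q+7}\nm{Round}_j(\vec w,Y_{j+1})\quad(j<\ell),\qquad Y_\ell\succ_{\le q+6}\alpha_\ell\,x.$$
Write $\varphi(\vec w)=a_1\dots a_n$ and $F=f_{a_1}(\dots(f_{a_n}x)\dots)$. The nonzero letters of $c_1\dots c_\ell$ are $a_1,\dots,a_n$, so $\alpha_\ell\,x\succ_{n+1}F$, and $n\le\ell$.

Let $J$ be the least integer $\geq 0$ such that $2^J\ge T(\vec w)$. By Theorem 5.1,
$$Y_j\succ_{\le q+7+C2^j}Y_{j+1}\qquad\hbox{for }j<\min(J,\ell).$$
There are two cases.
\begin{itemize}
\item[-] If $\ell>J$, we reach $Y_J$. By Theorem 5.1, its leftmost reduction reaches $F$ in at most $q+7+C2^J$ steps.
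\item[-] If $\ell\le J$, we reach $Y_\ell$, and then $F$ in at most $q+7+J$ steps.
\end{itemize}
In both cases the normal form of $t\,\so w_1\dots\so w_p$ is $\so{\varphi(\vec w)}$. By Lemma 2.1,
$$\tm(t\,\so w_1\dots\so w_p)\le p+\sum_{j=0}^J\big(q+7+(C+1)2^j\big)\le p+(q+8+C)\,2^{J+1}.$$
Since $2^J\le2(T(\vec w)+1)$, the theorem follows.
\end{proof}

\begin{remark}
The typed definition of $\varphi$ may be extremely slow. This does not matter, because only $O(\log(T(\vec w)+2))$ steps of its translation are ever executed.
\end{remark}

\section{The Inf function}

\begin{theo}
There are a closed term $\nm{Inf}$ and a constant $C$ such that $\vdash\nm{Inf}:N,N\to N$ and, for all integers $n$ and $m$, the leftmost reduction of $\nm{Inf}\,\so n\,\so m$ reaches $\so{\inf(n,m)}$ in at most $C\,(\inf(n,m)+1)$ steps.
\end{theo}
\begin{proof}
The minimum is primitive recursive, hence definable. Take $q=1$, and consider the machine with three stacks which repeats the following actions: pop stack 1, and halt if the symbol is blank; pop stack 2, and halt if the symbol is blank; push $1$ on stack 3. It computes the minimum in time at most $3\inf(n,m)+2$. We apply Theorem 6.1.
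\end{proof}

\begin{corollary}
The characteristic functions of $n\le m$ and of $n=m$ are computed by terms of type $N,N\to N$ in time $O(\inf(n,m)+1)$.
\end{corollary}
\begin{proof}
Both are primitive recursive. A machine computes them by popping the two inputs together until one of them gives a blank.
\end{proof}

\begin{corollary}
Every function on words computed by a multitape Turing machine in time $T$, where $T$ is bounded by a polynomial in the input length, is computed by a term of system $F$ in time $O(T+1)$. For example, a term of type $W,W\to W$ multiplies binary integers of $n$ digits in time $O(n\log n)$.
\end{corollary}
\begin{proof}
Such a function is primitive recursive, so Theorem 6.1 applies. For multiplication we use the multitape machine of D. Harvey and J. van der Hoeven (see [8]).
\end{proof}

\begin{remark}
These results are compatible with those of [11], [18] and [20]. The term $\nm{Inf}$ is not Maurey's term, and it never takes the predecessor of a Church integer. It copies the beginning of each input into a stack whose type changes from one round to the next, and whose operations have constant cost only on average, over a history of bounded length.

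Theorem 6.1 compares system $F$ with Turing machines. It does not assert that every pure $\la$-term computing a definable function can be matched, within a constant factor, by a typed one. That stronger statement remains open.
\end{remark}

\end{document}
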